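\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{{\underline\alpha}}
\newcommand{\ua}{{\overline\alpha}}
\newcommand{\bn}{\mathbf n}
\newcommand{\K}{\mathsf K}
\newcommand{\sd}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}

\title[Dirichlet heat kernels of anisotropic processes]{Dirichlet heat kernel estimates for anisotropic Markov processes in arbitrary $C^{1,\beta}$ open sets}
\author{Claude}
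\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric Markov process on $\R^d$ that jumps only parallel to the coordinate axes, with intensity comparable to $r^{-1}\phi(r)^{-1}$ for a weakly scaling function $\phi$. Two-sided estimates for its Dirichlet heat kernel have been known in $C^{1,1}$ open sets satisfying a restrictive condition on their shape. We prove two-sided estimates in every $C^{1,\beta}$ open set, $\beta>0$, for coefficients with any H\"older exponent and with no smoothness of the jump density. In bounded sets the two bounds agree up to a constant. We also find the necessary and sufficient condition on the set for the usual product estimate to hold, and obtain a simpler formula for a class that includes all bounded convex $C^{1,\beta}$ sets. Large time and Green function estimates follow.
\end{abstract}
\maketitle

\section{Introduction}

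For many jump processes with transition density $p$, the density $p_D$ of the process killed on leaving a smooth open set $D$ is comparable, for small times, to $p$ multiplied by two boundary factors. This was proved for the isotropic stable process in \cite{CKS10}, and was extended to rougher sets in \cite{BGR10} and to variable coefficients in \cite{GKK20}. For stable-like jump densities with H\"older coefficients in $C^{1,\beta}$ sets, see \cite{KWe,SW}. For translation invariant operators of fixed order with singular L\'evy measures, the boundary decay of solutions of elliptic equations is determined in \cite{GR}.

Processes that jump only along the coordinate axes behave differently. Their heat kernel in $\R^d$ was estimated in \cite{KKK22,KW22}. In $C^{1,1}$ open sets, the product upper bound for $p_D$ was obtained by Chen, Hu and Zhao \cite{CHZ} in the stable case and by Kim and Wang \cite{KW} for weak scaling and variable coefficients. Both papers prove the lower bound only under a condition $(\mathbf D_\gamma)$ on the shape of $D$. It is shown in \cite{CHZ} that this lower bound can fail even in a smooth convex set, and the correct estimate is computed there for one particular union of four rounded squares. In this article we estimate $p_D$ with no condition on the shape of $D$.

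\medskip
Let $d\ge2$, $0<\la\le\ua<2$, and let $\phi$ be an increasing bijection of $[0,\infty)$ such that
\[
{\bf (WS)}\qquad \underline c\,(r'/r)^{\la}\le \phi(r')/\phi(r)\le \overline C\,(r'/r)^{\ua}\qquad\text{for }0<r\le r'.
\]
Let $\nu^1$ and $\kappa(x,y)=\kappa(y,x)$ be measurable functions such that $r\phi(r)\nu^1(r)$ and $\kappa(x,y)$ take values in $[\kappa_0^{-1},\kappa_0]$. Continuity of $\phi$ is no restriction, since $\phi$ can be replaced by $\int_0^r\phi(s)s^{-1}ds$. Define
\begin{gather*}
\int f(y)J(x,dy):=\sum_{i=1}^d\int_\R f(x+he_i)\kappa(x,x+he_i)\nu^1(|h|)\,dh,\\
\cE(f,g):=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x,dy)\,dx .
\end{gather*}
By \cite[Theorem 1.1]{KW22}, $\cE$ is the Dirichlet form of a conservative Feller process $X$ with a jointly continuous transition density, and for all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{e:hk}
p(t,x,y)\asymp\bar p(t,x-y):=\prod_{i=1}^d\bar p_1(t,x^i-y^i),\qquad \bar p_1(t,h):=\frac1{\phi^{-1}(t)}\wedge\frac t{|h|\phi(|h|)} .
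\end{equation}
Our only further assumption on $X$ is
\[
{\bf (K_\eta)}\qquad |\kappa(x,x+h)-\kappa(x,x)|\le\kappa_1|h|^\eta\quad\text{for }|h|\le1,\text{ with some }\eta\in(0,1].
\]
In \cite{KW} it is assumed in addition that $\eta>\ua/2$, that $\nu^1\in C^1$ and that $-(\nu^1)'(r)/r$ is decreasing.

Let $\beta\in(0,1]$. An open set $D$ is $C^{1,\beta}$ with characteristics $(R,\Lambda)$ if every $Q\in\partial D$ is the origin of orthonormal coordinates $(\tilde z,z_d)$ in which $D\cap B(Q,R)=\{z_d>\varphi(\tilde z)\}\cap B(Q,R)$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi(\tilde z)-\nabla\varphi(\tilde w)|\le\Lambda|\tilde z-\tilde w|^\beta$. We write $\bn_Q$ for the inner unit normal at $Q$. Throughout, $D$ is such a set, possibly unbounded or disconnected. We call $d,\phi,\kappa_0,\kappa_1,\eta,\beta,R,\Lambda$ the \emph{data}. Put
\[
\delta_D(x):=\dist(x,D^c),\qquad \Psi(t,x):=1\wedge\sqrt{\phi(\delta_D(x))/t},\qquad r_t:=\phi^{-1}(t\wedge t_0),
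\]
where $t_0>0$ is a small constant depending only on the data. For kernels on $D\times D$, extended by zero, let $(f\circ g)(x,y):=\int f(x,z)g(z,y)dz$ and
\[
(f\star_\ell g)(t,x,y):=\sum_{i=1}^d\int_0^t\!\!\int_D\int_{|h|>\ell}f(s,x,u)\,g(t-s,u+he_i,y)\,\frac{dh\,du\,ds}{|h|\phi(|h|)} .
\]
Our estimates are expressed by the kernels
\begin{equation}\label{e:q}
\begin{aligned}
q_0(t,x,y)&:=\Psi(t,x)\Psi(t,y)\,r_t^{-d}\,\one_{\{|x-y|\le2r_t\}},\\
q_{m+1}(t)&:=q_m(t)+q_m(t/2)\circ q_m(t/2)+(q_m\star_{r_t}q_m)(t).
\end{aligned}
\end{equation}
Each $q_m$ is a finite sum of integrals of explicit functions of $\phi$ and $\delta_D$.

\begin{theorem}\label{t:main}
Let $D$ be a $C^{1,\beta}$ open set and $T>0$.
\begin{enumerate}[\rm(1)]
\item There are $N\in\mathbb N$ and $a>0$ depending only on the data, and $C_1>1$ depending only on the data and $T$, such that, with $q_{N,0}:=q_N$ and $q_{N,n+1}:=q_{N,n}\star_aq_N$,
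\[
\sum_{n\ge0}C_1^{-n-1}q_{N,n}\le p_D\le\sum_{n\ge0}C_1^{n+1}q_{N,n}<\infty\qquad\text{on }(0,T]\times D\times D .
\]
\item If $D$ is bounded, then for every sufficiently large $m$,
\[
p_D(t,x,y)\asymp q_m(t,x,y)\qquad\text{on }(0,T]\times D\times D .
\]
The threshold for $m$ and the comparison constants may depend on $D$.
\end{enumerate}
\end{theorem}

The two different weights in (1) play the role of the two exponents in a Gaussian estimate. They cannot be avoided in unbounded sets (Remark \ref{r:strip}).

A \emph{rook path} is a finite sequence of points in which consecutive points differ in at most one coordinate. A \emph{staircase} from $x$ to $y$ is a rook path obtained by replacing the coordinates of $x$ with those of $y$, one at a time and in some order. Condition $(\mathbf D_\gamma)$, $\gamma>0$, asks that any $x,y\in D$ be joined by a staircase whose vertices satisfy $\delta_D\ge\gamma(\delta_D(x)\wedge\delta_D(y))$. Its degenerate form is
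\[
(\mathbf D_0)\qquad\text{any }x,y\in D\text{ are joined by a staircase with all vertices in }\overline D .
\]

\begin{theorem}\label{t:prod}
Let $D$ be a $C^{1,\beta}$ open set and $T>0$.
\begin{enumerate}[\rm(1)]
\item On $(0,T]\times D\times D$ we have $p_D(t,x,y)\le C_2\Psi(t,x)\Psi(t,y)p(t,x,y)$.
\item The bound $p_D(t,x,y)\ge C_3\Psi(t,x)\Psi(t,y)p(t,x,y)$ holds on $(0,T]\times D\times D$ for some $C_3>0$ if and only if $D$ satisfies $(\mathbf D_0)$.
\end{enumerate}
The constants $C_2,C_3$ depend only on the data and $T$.
\end{theorem}

The time integrals in \eqref{e:q} disappear under the following condition.
\begin{itemize}
\item[{\bf(NT)}] No line parallel to a coordinate axis is tangent to $\partial D$ at two points with opposite inner normals.
\end{itemize}
Every convex set satisfies (NT), since otherwise it would lie in two disjoint half-spaces. Let
\[
g_t(h):=1\wedge\frac{r_t\phi(r_t)}{h\phi(h)},\qquad h\ge0 .
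\]
Let $\Gamma_t$ be the family of cubes $r_t(z+[0,1)^d)$, $z\in\mathbb Z^d$, that meet $D$, and let $A_x$ be the cube containing $x$. Define a matrix on $\Gamma_t$ by $\K_t(A,B):=g_t(\dist(A,B))$ if $\dist(A,B)\le2r_t$ or $B$ is a translate of $A$ along a coordinate axis, and $\K_t(A,B):=0$ otherwise. Finally, let $\sd(x,y)$ be the least number of moves of a rook path from $x$ to $y$ with vertices in $D$.

\begin{theorem}\label{t:rook}
Let $D$ be a bounded $C^{1,\beta}$ open set.
\begin{enumerate}[\rm(1)]
\item If $D$ satisfies {\rm(NT)}, then for every sufficiently large $N$ there is $t_D>0$ such that
\[
p_D(t,x,y)\asymp\Psi(t,x)\Psi(t,y)\,r_t^{-d}\,\K_t^N(A_x,A_y)\qquad\text{on }(0,t_D]\times D\times D ,
\]
with constants depending on $D$ and $N$.
\item If $D$ is convex, then for almost every fixed $(x,y)$ we have $p_D(t,x,y)\asymp t^{\sd(x,y)}$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

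Remark \ref{r:discs} shows that a formula on the single scale $r_t$ cannot hold in all smooth open sets. Write $x\sim y$ if $\sd(x,y)<\infty$. For the stable process, this relation was shown in \cite{CHZ} to determine where $p_D$ is positive.

\begin{theorem}\label{t:large}
Let $D$ be a bounded $C^{1,\beta}$ open set and $T>0$. Then $\sim$ has finitely many classes, each a union of components of $D$, and $p_D$ vanishes between different classes. If $D'$ is a class and $\lambda>0$ is its principal Dirichlet eigenvalue, then
\[
p_D(t,x,y)\asymp e^{-\lambda t}\sqrt{\phi(\delta_D(x))\phi(\delta_D(y))}\qquad\text{for }t\ge T,\ x,y\in D' .
\]
For large $m$ the Green function satisfies $G_D(x,y)\asymp\int_0^1q_m(t,x,y)dt$. Under $(\mathbf D_0)$ it satisfies $G_D(x,y)\asymp\int_0^1\Psi(t,x)\Psi(t,y)\bar p(t,x-y)dt$. The constants may depend on $D$.
\end{theorem}

Section \ref{s:pre} contains preliminaries. In Section \ref{s:surv} we estimate the survival probability and prove Theorem \ref{t:prod}(1). Instead of the test functions of \cite{CHZ,KW}, we compare $X$ with a L\'evy process in a half-space on dyadic time scales. Freezing coefficients by energy estimates \cite{KWe,SW} and dyadic comparison with half-spaces \cite{GR} are known ideas, which we use here at the level of semigroups. The lower bounds are proved in Section \ref{s:low} and the upper bounds in Section \ref{s:up}. Both use the decomposition by long jumps of \cite{Me,BGK}. Section \ref{s:rook} completes the proofs of Theorems \ref{t:prod} and \ref{t:rook}, and Section \ref{s:large} proves Theorem \ref{t:large}. No result of \cite{CHZ,KW} is used. We do not claim that the H\"older assumptions on $\kappa$ and on the normal are the weakest possible.

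\medskip
{\bf Notations.} Constants $c,C$ may change from line to line and depend only on the data and $T$, unless stated otherwise. We write $f\asymp g$ for $cg\le f\le Cg$. For an open set $U$, $\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and $P^U_tf(x):=\E_x[f(X_t);t<\tau_U]$. The \emph{depth} of a point $x$ is $\delta_D(x)$.

\section{Preliminaries}\label{s:pre}

\subsection{Estimates in $\R^d$}
By (WS), $J(x,B(x,\ell)^c)\le C/\phi(\ell)$. Moreover, $\bar p_1(t,h)$ changes by a bounded factor when $t$ is doubled or $h$ is shifted by at most $\phi^{-1}(t)$. Applying \eqref{e:hk} with constant $\kappa$, and then the semigroup property of one coordinate, gives
\begin{equation}\label{e:conv}
\bar p_1(s,\cdot)*\bar p_1(t,\cdot)\le C\bar p_1(s+t,\cdot).
\end{equation}
Integration and the strong Markov property give
\begin{equation}\label{e:exit}
\int_{|z|>\ell}\bar p(t,z)dz\le \frac{Ct}{\phi(\ell)},\qquad \Pp_x(\tau_{B(x,\ell)}\le t)\le\frac{Ct}{\phi(\ell)} .
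\end{equation}
For $t\le T$ we have $\phi(r_t)\asymp t$, $ct^{1/\la}\le r_t\le Ct^{1/\ua}$ and $\bar p(t,z)\asymp r_t^{-d}\prod_ig_t(|z^i|)$. For $s\le t$,
\begin{equation}\label{e:psi}
\Psi(t,x)\le\Psi(s,x)\le\sqrt{t/s}\,\Psi(t,x),\qquad\text{so}\qquad\int_0^t\Psi(s,x)ds\le2t\Psi(t,x).
\end{equation}

\subsection{Regularity of killed kernels and long jumps}
Let $0<\ell\le\infty$, and let $\zeta$ be the minimum of $\tau_D$ and the time of the first jump longer than $\ell$. By the L\'evy system of $X$, killing at $\zeta$ subtracts from the generator of $P^D_t$ the bounded symmetric operator with kernel $\one_{\{|x-y|>\ell\}}J(x,dy)$. So the killed semigroup is symmetric.

It has a density $p^\ell_0\le p$ that is continuous on $(0,\infty)\times D\times D$. Indeed, if the killing is imposed only during $[\eps,t-\eps]$, the resulting density is continuous by \eqref{e:hk} and the continuity of $p$. For $\eps<t/4$, decreasing $\eps$ further lowers this density by at most $C\phi^{-1}(t)^{-d}(\Pp_x(\zeta\le\eps)+\Pp_y(\zeta\le\eps))$, and this tends to zero locally uniformly. In particular $p_D=p_0^\infty$ is continuous.

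Let $\ast_\ell$ be the operation $\star_\ell$ with the true intensity $\kappa(u,u+he_i)\nu^1(|h|)$ in place of $(|h|\phi(|h|))^{-1}$. Both operations are associative, and they agree within a factor $\kappa_0^2$. Put $p^\ell_{n+1}:=p^\ell_n\ast_\ell p^\ell_0$. By the L\'evy system, $p^\ell_n(t,x,\cdot)$ is the density of $X_t$ on the event that $t<\tau_D$ and exactly $n$ jumps longer than $\ell$ have occurred. Likewise, $p_D\ast_\ell p_D$ is the density on $\{t<\tau_D\}$ weighted by the number of such jumps.

If $f,g\le p$ are continuous in the space variables, then so is $f\ast_\ell g$. To see this, split the time integral at $t/2$: one factor is then bounded, and the other is continuous in $L^1$. Hence the following relations, which are clear almost everywhere, hold at every point:
\begin{gather}
p_D=\sum_{n\ge0}p_n^\ell=p_0^\ell+p_0^\ell\ast_\ell p_D,\qquad p_D-\sum_{n<j}p^\ell_n\le\frac1j\,p_D\ast_\ell p_D,\label{e:duh}\\
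p^\ell_n\ast_\ell p^\ell_{n'}=p^\ell_{n+n'+1},\qquad p^\ell_n(s)\circ p^\ell_{n'}(s')\le p^\ell_{n+n'}(s+s'),\qquad \sum_{n<j}p_n^\ell\le\sum_{n<j}p_n^{\ell'}\quad(\ell\le\ell').\label{e:count}
\end{gather}

\subsection{Geometry of $D$}
For $Q\in\partial D$ and $\ell\le R$, the definition of a $C^{1,\beta}$ set gives
\begin{equation}\label{e:flat}
\{z\in B(Q,\ell):(z-Q)\cdot\bn_Q>\Lambda\ell^{1+\beta}\}\subset D\cap B(Q,\ell)\subset\{z:(z-Q)\cdot\bn_Q>-\Lambda\ell^{1+\beta}\}.
\end{equation}

\begin{lemma}\label{l:geo}
Let $c_0:=1/(4\sqrt d)$. There is $r_1\in(0,1)$, depending only on the data, such that the following hold with $r_0:=c_0r_1/20$.
\begin{enumerate}[\rm(1)]
\item For each $x\in D$ there is $e(x)\in\{\pm e_1,\dots,\pm e_d\}$ such that $\delta_D(z+he(x))\ge c_0h$ for all $z\in D\cap B(x,r_1)$ and $0<h\le r_1$.
\item If $x,y\in D$ and $|x-y|\le\Delta\le10r_0$, then $x$ and $y$ are joined by a rook path with $d+2$ moves of length at most $2\Delta/c_0$, whose other vertices have depth at least $\Delta$.
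\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $r_1\le R/20$ such that $\Lambda(20r_1)^\beta\le1/(2\sqrt d)$. If $\delta_D(x)\ge3r_1$, any direction works. Otherwise let $Q$ be a nearest boundary point, and choose $e(x)$ with $e(x)\cdot\bn_Q\ge1/\sqrt d$. In $B(Q,20r_1)$ the function $z_d-\varphi(\tilde z)$ is $2$-Lipschitz and increases along $e(x)$ at rate at least $1/(2\sqrt d)$. This gives (1).

(2) Let $v=2\Delta c_0^{-1}e(x)$. Go from $x$ to $x+v$, follow any staircase to $y+v$, and go to $y$. The point $x+v$ has depth at least $2\Delta$, and the staircase stays within distance $\Delta$ of it.
\end{proof}

We now fix
\begin{equation}\label{e:const}
\mu_0:=d+2+2/\la,\qquad k_0:=\lceil\mu_0+1+d/\la\rceil,\qquad a:=c_0r_0/(8k_0),
\end{equation}
and require $\phi^{-1}(t_0)\le a$. Further smallness conditions on $t_0$, depending only on the data, appear in Lemma \ref{l:near} and Corollary \ref{c:local}.

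\section{Analysis on $Z$ and survival probability for $X$}\label{s:surv}

\subsection{Reduction to the survival probability}
For $x\in D$ let $b_x(t):=\sup_{s\le t}\sqrt s\,\Pp_x(\tau_D>s)$.

\begin{lemma}\label{l:boot}
For all $t>0$ and $x,y\in D$, $\ p_D(t,x,y)\le Ct^{-1/2}b_x(t)\,\bar p(t,x-y)$.
\end{lemma}

\begin{proof}
Let $F(t):=\sup_yp_D(t,x,y)/\bar p(t,x-y)$, which is bounded. For $\eps\le1/2$,
\[
p_D(t,x,y)\le\int p_D(\eps t,x,z)\,p((1-\eps)t,z,y)\,dz .
\]
The region $\max_i|z^i-x^i|\le\phi^{-1}(t)$ contributes at most $C\Pp_x(\tau_D>\eps t)\bar p(t,x-y)$. If $|z^i-x^i|>\phi^{-1}(t)$, then $\bar p_1(\eps t,x^i-z^i)=\eps\bar p_1(t,x^i-z^i)$. So by \eqref{e:conv} the remaining region contributes at most $C\eps F(\eps t)\bar p(t,x-y)$. Therefore, with $C$ independent of $\eps$,
\[
\sqrt t\,F(t)\le C\eps^{-1/2}b_x(t)+C\sqrt\eps\,\sqrt{\eps t}\,F(\eps t).
\]
Fix $\eps$ with $C\sqrt\eps\le1/2$, take the supremum over all times up to $t$, and absorb the last term.
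\end{proof}

\subsection{Analysis on $Z$}
Fix a boundary point, and translate so that it is $0$. Let $\bn=\bn_0$ and $H=\{z:z\cdot\bn>0\}$. Let $Z$ be the L\'evy process obtained by replacing $\kappa$ with the constant $\kappa(0,0)$. Its objects are marked with a hat, and it also satisfies \eqref{e:hk}.

The process $Y=\bn\cdot Z$ is a symmetric L\'evy process on $\R$. The coordinates of $Z$ are independent and $\max_i|\bn^i|\ge1/\sqrt d$, so $Y_s$ has a density bounded by $C/\phi^{-1}(s)$. The Pruitt function of $Y$ is
\[
\mathsf h(\rho)=\kappa(0,0)\sum_i\int_\R\big(1\wedge|\bn^ih|^2\rho^{-2}\big)\nu^1(|h|)dh\asymp1/\phi(\rho),
\]
uniformly in $\bn$. Let $V$ be the renewal function of the ladder height process of $Y$, with $V=0$ on $(-\infty,0]$. We use three facts about symmetric L\'evy processes with densities:
\begin{itemize}
\item $V$ is invariant for $Y$ killed on leaving $(0,\infty)$ \cite[Theorem 2]{Si};
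\item $V^2\asymp1/\mathsf h$ with absolute constants \cite[Proposition 2.4]{BGR15};
\item started from $\rho>0$, $Y$ stays positive up to time $s$ with probability at most $CV(\rho)/\sqrt s$, where $C$ is absolute \cite[Proposition 2.6]{BGR15}.
\end{itemize}
Thus $w(z):=V(z\cdot\bn)$ satisfies
\begin{equation}\label{e:w}
\widehat P^H_sw=w,\qquad\sqrt s\,\widehat P_s^H1\le Cw,\qquad w(z)\asymp\sqrt{\phi((z\cdot\bn)\vee0)} .
\end{equation}
Let $M\ge1$. If $|x|\le M\phi^{-1}(s)$, then \eqref{e:exit} gives
\begin{equation}\label{e:mom}
\int\bar p(s,x-z)\big(\sqrt s+w(z)\big)^{3/2}dz\le C(M)s^{3/4}.
\end{equation}

\begin{lemma}\label{l:freeze}
There are $\theta,s_*,C>0$, depending only on the data and $M$, such that the following holds. For $s\le s_*$, $|x|\le M\phi^{-1}(s)$, and $f=w$ or $f\equiv\sqrt s$,
\[
\|P^D_sf-\widehat P^H_sf\|_*\le Cs^{1/2+\theta},\qquad\text{where }\|g\|_*:=\int\bar p(s,x-z)|g(z)|dz .
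\]
\end{lemma}

\begin{proof}
Put $\rho=\phi^{-1}(s)$ and $L=\rho^{1-\vartheta}$, with $\vartheta\in(0,1/2)$ to be chosen. Let $B=B(0,L)$ and $U=D\cap B$. For small $s$ we have $2M\rho\le L\le R$.

\emph{Localization.} We have $0\le P_s^Df(z)-P^U_sf(z)\le\E_z[f(X_s);\tau_B\le s]$. By \eqref{e:hk}, the Markov property, H\"older's inequality, \eqref{e:mom} and \eqref{e:exit},
\begin{equation}\label{e:f1}
\|P^D_sf-P^U_sf\|_*\le C\E_x[f(X_{2s});\tau_B\le2s]\le C\sqrt s\,(s/\phi(L))^{1/3}\le C\sqrt s\,\rho^{\vartheta\la/3}.
\end{equation}
The same estimate holds for $Z$, and for any open set in place of $D$.

\emph{Change of the set.} Let $\eps=\Lambda L^{1+\beta}$ and $H_\pm=\{z:z\cdot\bn>\mp\eps\}$. By \eqref{e:flat}, both $\widehat P^U_sf$ and $\widehat P^H_sf$ lie between $\widehat P_s^{H_-\cap B}f$ and $\widehat P_s^{H_+}f$. Let $A$ be the event $|\inf_{[s,2s]}Y|\le\eps$. The infimum is the sum of $Y_s$ and an independent variable, so $\widehat\Pp_x(A)\le C\eps/\rho$. As before,
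\[
\|\widehat P^{H_+}_sf-\widehat P^{H_-}_sf\|_*\le C\widehat\E_x[f(Z_{2s});A]\le C\sqrt s\,(\eps/\rho)^{1/3}.
\]
Together with \eqref{e:f1} for $Z$ and $H_-$, this yields
\begin{equation}\label{e:f2}
\|\widehat P^U_sf-\widehat P^H_sf\|_*\le C\sqrt s\,\big(\rho^{\vartheta\la/3}+\rho^{((1-\vartheta)(1+\beta)-1)/3}\big).
\end{equation}

\emph{Change of the coefficient.} If $u\in B$ and $|u-v|\le\sqrt\rho$, then $(\mathbf K_\eta)$ and the symmetry of $\kappa$ give $|\kappa(u,v)-\kappa(0,0)|\le3\kappa_1\rho^{\eta/2}$. The forms $\cE$ and $\widehat\cE$ are comparable, so their parts on $U$ have the same domain. For $g,h$ in this domain we treat jumps shorter and longer than $\sqrt\rho$ separately, and get
\[
|(\cE-\widehat\cE)(g,h)|\le C\rho^{\eta/2}\widehat\cE(g,g)^{1/2}\cE(h,h)^{1/2}+C\phi(\sqrt\rho)^{-1}\|g\|_2\|h\|_2 .
\]
For $g,h\in L^2(U)$ we have
\[
\langle(P^U_s-\widehat P^U_s)g,h\rangle=-\int_0^s(\cE-\widehat\cE)(\widehat P^U_{s-\sigma}g,P^U_\sigma h)\,d\sigma .
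\]
Also $\int_0^s\cE(P_\sigma^Uh,P_\sigma^Uh)d\sigma\le\|h\|_2^2$, and similarly for $Z$. Hence the norm of $P^U_s-\widehat P_s^U$ on $L^2(U)$ is at most $C\rho^{(\eta\wedge\la)/2}$. Since $\|\bar p(s,\cdot)\|_2\le C\rho^{-d/2}$ and $\|f\|_{L^2(B)}\le CL^{d/2}\sqrt s\,(L/\rho)$,
\begin{equation}\label{e:f3}
\|P^U_sf-\widehat P^U_sf\|_*\le C\sqrt s\,\rho^{(\eta\wedge\la)/2-\vartheta(1+d/2)} .
\end{equation}
Choose $\vartheta$ so small that all exponents of $\rho$ in \eqref{e:f1}--\eqref{e:f3} are positive, and use $\rho\le Cs^{1/\ua}$.
\end{proof}

\subsection{The survival probability}

\begin{proposition}\label{p:surv}
There is $t_1>0$, depending only on the data, such that $\Pp_x(\tau_D>t)\asymp\Psi(t,x)$ for $t\le t_1$ and $x\in D$.
\end{proposition}

\begin{proof}
Let $\delta=\delta_D(x)$. By \eqref{e:exit}, $\Pp_x(\tau_{B(x,\delta/2)}>s_0)\ge1/2$ for $s_0=c\phi(\delta)$ with a small $c$. This settles the case $t\le s_0$, so we assume $s_0<t_1$. Place the origin at a boundary point nearest to $x$, so that $x=\delta\bn$. Then $|x|\le M\phi^{-1}(s_0)$, with $M$ depending only on the data. We take $t_1\le s_*$.

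Let $s_j=2^js_0$, and let $k$ satisfy $s_{k-1}\le t_1<s_k$. Put
\[
u_j=\Pp_x(\tau_D>s_j),\qquad v_j=P^D_{s_j}w(x),\qquad b=b_x(s_k)<\infty .
\]
The choice of $s_0$, \eqref{e:w} and \eqref{e:mom} give $v_0\asymp\sqrt{s_0}$. For $j<k$, $s=s_j$ and $f$ as in Lemma \ref{l:freeze}, that lemma and Lemma \ref{l:boot} give
\[
|P^D_{2s}f(x)-P^D_s\widehat P^H_sf(x)|\le Cs^\theta b .
\]
We apply this to both choices of $f$ and use \eqref{e:w}:
\[
|v_{j+1}-v_j|\le Cs_j^\theta b,\qquad\sqrt{s_{j+1}}\,u_{j+1}\le Cv_j+Cs_j^\theta b .
\]
Thus $|v_j-v_0|\le Ct_1^\theta b$ for $j\le k$. Since $b\le\sqrt2\,(\sqrt{s_0}\vee\max_{j\le k}\sqrt{s_j}\,u_j)$, it follows that $b\le C\sqrt{s_0}+Ct_1^\theta b$. For small $t_1$ we conclude that $b\le C\sqrt{s_0}$, which is the upper bound. Decreasing $t_1$ again, we get $v_j\ge v_0/2$ for $j\le k$.

Finally, H\"older's inequality, Lemma \ref{l:boot} and \eqref{e:mom} give
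\[
c\sqrt{s_0}\le v_j\le\big(P^D_{s_j}(w^{3/2})(x)\big)^{2/3}u_j^{1/3}\le C(s_0/s_j)^{1/3}\sqrt{s_j}\,u_j^{1/3}.
\]
So $u_j\ge c\sqrt{s_0/s_j}$. Intermediate times follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prod}(1)]
By monotonicity, $\Pp_x(\tau_D>t)\le C\Psi(t,x)$ for all $t\le T$. Hence $b_x(t)\le C\sqrt t\,\Psi(t,x)$ by \eqref{e:psi}, and Lemma \ref{l:boot} gives $p_D(t,x,y)\le C\Psi(t,x)p(t,x,y)$. Apply this bound and its symmetric counterpart to the two factors of $p_D(t)=p_D(t/2)\circ p_D(t/2)$.
\end{proof}

We say that a kernel $f\ge0$ has \emph{order} $\mu\ge0$ if, for $t\le T$,
\begin{equation}\label{e:order}
f(t,x,y)\le Ct^\mu\Psi(t,x)\Psi(t,y)r_t^{-d},\qquad\int\big(f(t,x,y)+f(t,y,x)\big)dy\le Ct^\mu\Psi(t,x).
\end{equation}
We have just shown that $p_D$ has order $0$.

\begin{lemma}\label{l:order}
If $f$ and $g$ have orders $\mu$ and $\mu'$, then $f\star_\ell g$ satisfies \eqref{e:order} with $t^{\mu+\mu'+1}/\phi(\ell)$ in place of $t^\mu$, uniformly in $\ell>0$.
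\end{lemma}

\begin{proof}
Jumps longer than $\ell$ have total rate at most $C/\phi(\ell)$. For $s\le t/2$, use the pointwise bound for $g(t-s)$ and the integral bound for $f(s)$, and integrate in $s$ by \eqref{e:psi}. For $s\ge t/2$, exchange the roles of $f$ and $g$, using the symmetry of the jump measure. This gives the pointwise bound. For the integral bounds, use the integral bounds of both factors and \eqref{e:psi}.
\end{proof}

\section{Dirichlet lower bound estimate}\label{s:low}

\subsection{The preliminary lower bound}

\begin{lemma}\label{l:near}
If $t_0$ is small enough, then $p_D\ge cq_0$ on $(0,T]\times D\times D$.
\end{lemma}

\begin{proof}
First let $t\le t_0\le t_1$, $r=\phi^{-1}(2t)$ and $|x-y|\le3r$. The constants in this part do not depend on $t_0$ or $T$. For $s\le t$ and $\ell\ge Mr$, Theorem \ref{t:prod}(1), \eqref{e:exit} and \eqref{e:duh} give
\[
\int_{B(x,Mr)}p_0^\ell(s,x,u)du\ge\Pp_x(\tau_D>s)-C\Psi(s,x)\frac s{\phi(Mr)} .
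\]
By Proposition \ref{p:surv}, we can fix $M$ so that the right side is at least $c\Psi(t,x)$. The same holds at $y$.

Take $\ell=M'r$ with $M'\ge M$, and suppose that $(M'+3)r\le r_1$. Let $u\in D\cap B(x,Mr)$, $v\in D\cap B(y,Mr)$ and $h,h'\in(\ell,\ell+r)$. The points $u'=u+he(x)$ and $v'=v+h'e(x)$ have depth at least $c_0\ell$, and $|u'-v'|\le(2M+4)r$. We have
\[
(p-p_D)(\sigma)=(p-p_D)(\sigma/2)\circ p(\sigma/2)+p_D(\sigma/2)\circ(p-p_D)(\sigma/2).
\]
So \eqref{e:hk} and \eqref{e:exit} give, for $\sigma\in[t/2,t]$,
\[
p_D(\sigma,u',v')\ge\big(c(M)-C(M')^{-\la}\big)r^{-d}.
\]
Fix $M'$ so that the bracket is positive, and then $t_0$ so that $(M'+3)\phi^{-1}(2t_0)\le r_1$. By \eqref{e:duh} and \eqref{e:count}, $p_D\ge p_0^\ell\ast_\ell p_D\ast_\ell p_0^\ell$. Restricting the first and last durations to $(0,t/4)$ and the two jumps as above, we obtain
\begin{equation}\label{e:near}
p_D(t,x,y)\ge c\Psi(t,x)\Psi(t,y)\Big(\frac{tr}{\ell\phi(\ell)}\Big)^2r^{-d}\ge c\Psi(t,x)\Psi(t,y)r^{-d}.
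\end{equation}

For $t\in(t_0,T]$, divide $t$ into $\lceil t/t_0\rceil$ equal parts, each in $[t_0/2,t_0]$. Apply \eqref{e:near} to each part, with all intermediate points in the ball of radius $c_0r_{t_0}/4$ centred at $x+\frac12r_{t_0}e(x)$.
\end{proof}

\begin{proposition}\label{p:low}
For every $m$ there are $j$ and $C$ such that, for $t\le T$,
\[
q_m(t)\le C\sum_{n<j}p_n^{r_t}(t)\le Cp_D(t).
\]
In particular, $q_m$ has order $0$.
\end{proposition}

\begin{proof}
By \eqref{e:duh} and Lemma \ref{l:order}, the kernel $p_D(t)-\sum_{n<j}p_n^{r_t}(t)$ is at most $Cj^{-1}\Psi(t,x)\Psi(t,y)r_t^{-d}$. For large $j$, Lemma \ref{l:near} therefore gives the case $m=0$.

Assume the claim for $m$. Since $r_s\le r_t$ for $s\le t$, the last relation in \eqref{e:count} gives $q_m(s)\le C\sum_{n<j}p_n^{r_t}(s)$ for all $s\le t$. By the other two relations, each term of $q_{m+1}(t)$ is at most $C\sum_{n<2j}p_n^{r_t}(t)$.
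\end{proof}

\subsection{The lower bound along a rook path}

\begin{lemma}\label{l:chain}
Let $n\ge0$, $\gamma>0$ and $M\ge1$. There are $m=m(n,d)$ and $c>0$, with $c$ depending also on $n,\gamma,M$, such that the following holds for $t\le T$. If $z_0,\dots,z_n$ is a rook path with $\delta_D(z_i)\ge\gamma r_t$ for all $i$, and $x,y\in D$ satisfy $|x-z_0|\vee|y-z_n|\le Mr_t\wedge r_0$, then
\[
q_m(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\,r_t^{-d}\prod_{i=1}^ng_t(|z_i-z_{i-1}|).
\]
\end{lemma}

\begin{proof}
Fix $j$ with $2^j\ge n+2d+6$, and let $s=2^{-j}t$ and $r=r_s\asymp r_t$. Put $x'=x+re(x)$ and $y'=y+re(y)$. By Lemma \ref{l:geo}, the path extends to a rook path from $x'$ to $y'$ by $2d+4$ moves of length at most $Cr$, and all vertices have depth at least $cr$. Adding moves of length zero, we may assume that there are $2^j-2$ moves. Each added move has weight $g_t\ge c$.

Fix a small $\eps\in(0,1/4)$ such that $3\eps r\le r_{s/3}$ and all vertices have depth at least $3\eps r$. Then $q_0(s,x,u)\ge c\Psi(t,x)r^{-d}$ for $u\in B(x',\eps r)$, and similarly at $y$. We claim that, for consecutive vertices $z$ and $z'=z+h_0e_i$,
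\begin{equation}\label{e:step}
q_1(s,u,v)\ge cr^{-d}g_t(|h_0|)\qquad\text{for }u\in B(z,\eps r),\ v\in B(z',\eps r).
\end{equation}
If $|h_0|\le3r/2$, the term $q_0$ suffices. Otherwise, restrict the integral $(q_0\star_rq_0)(s,u,v)$ to times in $(s/3,2s/3)$ and to jumps that start in $B(z,\eps r)$ and have size $he_i$ with $|h-h_0|<\eps r$. Both factors $q_0$ are then at least $cr^{-d}$. So the integral is at least $cr^{-d}sr/(|h_0|\phi(|h_0|))$, which proves \eqref{e:step}.

By \eqref{e:q}, $q_{j+1}(t)$ dominates the $2^j$-fold composition of $q_1(s)$. Restrict the $2^j-1$ intermediate points to the balls of radius $\eps r$ about the vertices, and multiply the bounds.
\end{proof}

\begin{corollary}\label{c:local}
Let $L_t:=r_t^{1/(1+\beta)}$. If $t_0$ is small enough, there is $m_0=m_0(d)$ such that, for $t\le T$ and $x,y\in D$,
\begin{align}
q_{m_0}(t,x,y)&\ge ct^{\mu_0}\Psi(t,x)\Psi(t,y)&&\text{if }|x-y|\le4r_0,\label{e:poly}\\
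q_{m_0}(t,x,y)&\ge c\Psi(t,x)\Psi(t,y)p(t,x,y)&&\text{if }|x-y|\le L_t.\label{e:range}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{e:poly}, join $x+r_te(x)$ to $y+r_te(y)$ by Lemma \ref{l:geo}(2) with $\Delta=6r_0$. Apply Lemma \ref{l:chain}, and note that $r_t^{-d}(tr_t)^{d+2}\ge ct^{\mu_0}$.

If $\delta_D(x)\ge2L_t$, then every staircase from $x$ to $y$ has depth at least $r_t$, and Lemma \ref{l:chain} gives \eqref{e:range}. Otherwise let $Q$ be a boundary point nearest to $x$, and let $M=5^{1+\beta}\Lambda$. We take $t_0$ so small that $5L_t\le R$, $(M+1)r_t\le L_t$ and $(2M+1)r_t\le r_0$.

Change the coordinates in decreasing order of $\bn_Q^i(y^i-x^i)$. Along this staircase, the height $(z-Q)\cdot\bn_Q$ is never below the smaller of its two end values. Both end values exceed $-Mr_t$, by \eqref{e:flat} with $\ell=5L_t$. Now translate the staircase by $(2M+1)r_t\bn_Q$. By \eqref{e:flat} again, its vertices have depth at least $r_t$, so Lemma \ref{l:chain} applies.
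\end{proof}

\section{Dirichlet upper bound estimate}\label{s:up}

\subsection{A finite expansion}
Let $\varrho_\Delta(x,y)\le\infty$ be the least number of steps of length at most $\Delta$, in arbitrary directions, that lead from $x$ to $y$ through points of $D$.

\begin{lemma}\label{l:tail}
Let $t\le T$, $\ell>0$, $k\ge1$, and put $\pi_k:=(Ct/(k\phi(\ell)))^k$ with a suitable constant $C$. Then
\begin{gather*}
\int_{\{y:\,\varrho_{2\ell}(x,y)>k\}}p_0^\ell(t,x,y)dy\le\pi_k\Psi(t,x),\\
p_0^\ell(t,x,y)\le C\pi_k\Psi(t,x)\Psi(t,y)r_t^{-d}\qquad\text{if }\varrho_{2\ell}(x,y)>2k .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Theta_0=0$ and $\Theta_{i+1}=\inf\{s>\Theta_i:|X_s-X_{\Theta_i}|\ge\ell\}$. Put $s_j=2^{-j}t$. If $\Theta_1\le t$ and $\Theta_1<\tau_D$, then for some $j\ge0$,
\[
\tau_D>s_{j+1}\quad\text{and}\quad\sup_{s\in[s_{j+1},s_j]}|X_s-X_{s_{j+1}}|\ge2^{-j/4}\ell/7 ,
\]
because $\sum_j2^{-j/4}<7$. By the survival bound, \eqref{e:psi} and \eqref{e:exit},
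\[
\Pp_x(\Theta_1\le t,\Theta_1<\tau_D)\le C\Psi(t,x)\frac t{\phi(\ell)}\sum_j2^{j/2-j+j\ua/4}\le C\Psi(t,x)\frac t{\phi(\ell)} .
\]
By \eqref{e:exit}, $\E_z[e^{-\lambda\Theta_1}]\le C/(\lambda\phi(\ell))$. The strong Markov property and the choice $\lambda=k/t$ give
\[
\Pp_x(\Theta_k\le t,\Theta_1<\tau_D)\le C\Psi(t,x)\frac t{\phi(\ell)}\,e^k\Big(\frac{Ct}{k\phi(\ell)}\Big)^{k-1}\le\pi_k\Psi(t,x).
\]
On $\{t<\zeta\wedge\Theta_k\}$ we have $\varrho_{2\ell}(x,X_t)\le k$. This proves the first bound.

For the second, write $p_0^\ell(t)=p_0^\ell(t/2)\circ p_0^\ell(t/2)$. Every intermediate point is more than $k$ steps away from $x$ or from $y$. Use the first bound for the corresponding factor and Theorem \ref{t:prod}(1) for the other.
\end{proof}

\begin{proposition}\label{p:up}
For every $\mu>0$ there are $m$, depending only on $\mu$ and the data, and $C=C(\mu)$ such that
\[
p_D(t,x,y)\le Cq_m(t,x,y)+Ct^\mu\Psi(t,x)\Psi(t,y)\qquad\text{on }(0,T]\times D\times D.
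\]
\end{proposition}

\begin{proof}
Let $\ell_t=r_t^{1/(1+\beta/2)}\ge r_t$. Then $L_t/\ell_t\to\infty$ as $t\to0$, and $t/\phi(\ell_t)\le Ct^\theta$ for some $\theta>0$ depending only on the data.

The kernel $F(t,x,y):=p_0^{\ell_t}(t,x,y)\one_{\{|x-y|>L_t\}}$ satisfies \eqref{e:order} with every exponent. Indeed, for fixed $k$, Lemma \ref{l:tail} gives the exponent $k\theta$ as soon as $L_t>4k\ell_t$. The remaining values of $t$ are bounded below, and for them we use $F\le p_D$. By \eqref{e:duh}, Theorem \ref{t:prod}(1) and \eqref{e:range},
\begin{equation}\label{e:quad}
p_D(t)\le Cq_{m_0}(t)+F(t)+C(p_D\star_{\ell_t}p_D)(t).
\end{equation}

We show by induction on $j$ that $E_j:=(p_D-M_jq_{m_0+j})^+$ has order $j\theta$ for some constant $M_j$. For $j=0$ take $M_0=0$. Given the claim for $j$, write $q=q_{m_0+j}$. Then $p_D\le M_jq+E_j$, so
\[
p_D\star_{\ell_t}p_D\le M_j^2\,q\star_{\ell_t}q+M_j\,q\star_{\ell_t}E_j+E_j\star_{\ell_t}p_D .
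\]
At time $t$ the first term is at most $M_j^2q_{m_0+j+1}(t)$, since $\ell_t\ge r_t$. By Lemma \ref{l:order} and Proposition \ref{p:low}, the other two terms satisfy \eqref{e:order} with exponent $(j+1)\theta$. Substituting into \eqref{e:quad} completes the induction. Finally, choose $j$ with $j\theta\ge\mu+d/\la$.
\end{proof}

\subsection{The two-sided estimates}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
By Lemma \ref{l:geo}(2), points of $D$ within distance $r_0$ of each other are equivalent under $\sim$. So each class is a union of components, and there are finitely many classes.

If $x\not\sim y$, then $\varrho_{r_0}(x,y)=\infty$. Letting $k\to\infty$ in Lemma \ref{l:tail} gives $p_0^{r_0/2}(t,x,y)=0$. A jump within $D$ does not change the class, so $p_D(t,x,y)=0$ by \eqref{e:duh}. Then $q_m(t,x,y)=0$ by Proposition \ref{p:low}.

Choose a finite $r_0$-net in $D$, and fix a rook path in $D$ between each pair of equivalent net points. If $x\sim y$, we connect $x+r_te(x)$ and $y+r_te(y)$ to the net by Lemma \ref{l:geo}(2). This gives a rook path with a bounded number of moves of bounded length, and with depth at least $\gamma r_t$, where the bounds and $\gamma$ depend on $D$. By Lemma \ref{l:chain}, there are $m_1,\mu,c$ depending on $D$ such that
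\begin{equation}\label{e:class}
q_{m_1}(t,x,y)\ge ct^\mu\Psi(t,x)\Psi(t,y)\qquad\text{for }x\sim y,\ t\le T.
\end{equation}
Since $q_m$ increases with $m$, Proposition \ref{p:up} now gives $p_D\le Cq_m$ for all large $m$. The reverse bound is Proposition \ref{p:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Take $a$ from \eqref{e:const}, and take $N\ge m_0$ such that Proposition \ref{p:up} holds with $\mu=\mu_0$ and $m=N$.

Since $r_t\le a$, Proposition \ref{p:low} and \eqref{e:count} give $q_N\le C\sum_{n<j}p^a_n$. Hence $q_{N,n}\le\kappa_0^{2n}(Cj)^{n+1}p_D$, and the lower bound follows.

In the integral $q_{N,n}(t,x,y)$, one of the $n+1$ durations is at least $t/(n+1)$. Bound that factor pointwise and integrate the others. This gives $q_{N,n}\le C^{n+1}r_t^{-d}t^n/n!$, so the upper series converges for every $C_1$.

For the upper bound, we first prove
\begin{equation}\label{e:trunc}
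p_0^a\le\sum_{n\ge0}C^{n+1}q_{N,n}.
\end{equation}
Let $k=\varrho_{r_0}(x,y)$. If $k\le3$, then $p_D\le Cq_N$ at $(t,x,y)$, by Proposition \ref{p:up} and \eqref{e:poly}. If $k=\infty$, then $p_0^a(t,x,y)=0$ by Lemma \ref{l:tail}.

Let $4\le k<\infty$, and take points $x=z_0,\dots,z_k=y$ in $D$ with $|z_i-z_{i-1}|\le r_0$. For $0<i<k$, the ball $B_i=B(z_i+r_0e(z_i),c_0r_0/2)$ consists of points of depth at least $c_0r_0/2$. Points in consecutive members of the list $\{x\},B_1,\dots,B_{k-1},\{y\}$ are within distance $4r_0$. In the integral $q_{N,k-1}$, let the $i$-th jump start and end in $B_i$. Such jumps of length greater than $a$ have measure at least $c$, because $a\le c_0r_0/4$. Restrict the first $k-1$ durations to $[t/2k,t/k]$. By \eqref{e:poly},
\begin{equation}\label{e:long}
q_{N,k-1}(t,x,y)\ge c^k\Psi(t,x)\Psi(t,y)(t/k)^{(\mu_0+1)k-1}.
\end{equation}
On the other hand, $4k_0$ steps of length at most $2a$ cover a distance at most $r_0$. So $\varrho_{2a}(x,y)>4k_0(k-1)\ge2k_0k$, and Lemma \ref{l:tail} gives
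\[
p_0^a(t,x,y)\le C^k\Psi(t,x)\Psi(t,y)(t/k)^{k_0k-d/\la}.
\]
By the choice of $k_0$, this is at most $C^kq_{N,k-1}(t,x,y)$. Thus \eqref{e:trunc} holds.

Now substitute \eqref{e:trunc} into $p_D=\sum_np_n^a$, where $p_n^a$ is the $\ast_a$-product of $n+1$ copies of $p_0^a$. After expansion, $q_{N,n}$ occurs once for each of the $2^n$ compositions of $n+1$. Its total coefficient is therefore at most $(2\kappa_0^2C)^{n+1}$.
\end{proof}

\begin{rem}\label{r:strip}
Let $D=\{z\in\R^2:|z^1-z^2|<1\}$. There $p_D>0$ by \eqref{e:poly} and \eqref{e:long}, and no single function is comparable to $p_D$ for both $\kappa\equiv1$ and $\kappa\equiv2$. Indeed, the second process is the first run at double speed. Comparability would give $p_D(2t)\le Cp_D(t)$ for $t\le1$, and hence $p_D(2^{-j},x,y)\ge C^{-j}p_D(1,x,y)$ with $C$ independent of $x,y$. But jumps within $D$ are shorter than $2$. So Lemma \ref{l:tail} gives $p_D(t,x,y)=O(t^{k-2/\la})$ whenever $|x-y|>8k$, a contradiction for large $k$.
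\end{rem}

\section{Rook paths and the shape of $D$}\label{s:rook}

\subsection{An upper bound on a single scale}
Since $\K_t(A,A)=1$, the entries of $\K_t^n$ increase with $n$.

\begin{lemma}\label{l:lattice}
Let $m\ge0$ and $n_m=2^{m+1}-1$. For $s\le t\le t_0$, $x,y\in D$ and $B\in\Gamma_t$,
\begin{gather*}
q_m(s,x,y)\le C(m)\Psi(s,x)\Psi(s,y)r_s^{-d}\,\K_t^{n_m}(A_x,A_y),\\
\int_Bq_m(s,x,y)dy\le C(m)\Psi(s,x)\,\K_t^{n_m}(A_x,B).
\end{gather*}
\end{lemma}

\begin{proof}
The case $m=0$ is clear. The rate of jumps longer than $r_s$ from a point of $A'\in\Gamma_t$ into $B'\in\Gamma_t$ is at most $Cs^{-1}\K_t(A',B')$. If $\dist(A',B')\le2r_t$, this follows from the bound $C/s$ on the total rate. Otherwise the rate is zero unless $B'$ is a translate of $A'$ along an axis, and in that case it is at most $g_t(\dist(A',B'))/t$.

Assume both bounds for $m$. The part of $(q_m\star_{r_s}q_m)(s,x,y)$ with first duration $\sigma\le s/2$ is at most
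\[
\int_0^{s/2}\sum_{A',B'}C\Psi(\sigma,x)\K_t^{n_m}(A_x,A')\,s^{-1}\K_t(A',B')\,\Psi(s,y)r_s^{-d}\K_t^{n_m}(B',A_y)\,d\sigma .
\]
By \eqref{e:psi}, this is the required pointwise bound with exponent $2n_m+1=n_{m+1}$. The other part is symmetric, since $q_m$ and $\K_t$ are symmetric. Using the integral bound for both factors gives the integral bound. The term $q_m(s/2)\circ q_m(s/2)$ is estimated in the same way, with one sum over cubes and no jump.
\end{proof}

Let $\bar\sd(x,y)$ be defined as $\sd(x,y)$, but with vertices in $\overline D$.

\begin{lemma}\label{l:exp}
Fix $x,y\in D$ with $x^i\ne y^i$ for all $i$, and an integer $n$ with $d\le n\le\bar\sd(x,y)$. If $D$ is bounded or $n=d+1$, then $p_D(t,x,y)=O(t^n)$ as $t\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:up} and Lemma \ref{l:lattice}, it suffices to show that $\K_t^N(A_x,A_y)=O(t^nr_t^d)$ for each fixed $N$. This entry is a sum over chains of $N$ steps in $\Gamma_t$. Let $r_t\le\eps/(3\sqrt d)$, and call a step \emph{long} if its two cubes are more than $\eps$ apart. In a chain of positive weight, long steps are parallel to axes. For small $\eps$ there is at least one long step in each direction.

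For small $\eps$ there are also at least $n$ long steps. If not, take chains with fewer long steps along a sequence $\eps\to0$. They stay in a bounded set: either $D$ is bounded, or $n=d+1$ and there is exactly one long step in each direction. A subsequence then converges to a rook path in $\overline D$ from $x$ to $y$ with fewer than $n$ moves, which is impossible.

Fix such an $\eps$. Fix also which steps are long and their directions, and select one long step in each direction. The displacements of the selected steps are determined by the other steps, and each selected step has weight at most $Ctr_t$. Summation over the displacement of any other step gives at most $Ct$ if the step is long, and at most $C$ otherwise. The total is $O((tr_t)^dt^{n-d})$.
\end{proof}

\subsection{The product estimate}

\begin{proof}[Proof of Theorem \ref{t:prod}(2)]
Assume $(\mathbf D_0)$, and let $r=r_t$. Choose $x'$ and $y'$ independently and uniformly from the axis-parallel cubes of side $c_0r/\sqrt d$ centred at $x+re(x)$ and $y+re(y)$. These cubes lie in $D$. Consider the $2^d$ points whose $i$-th coordinate is $x'^i$ or $y'^i$ for each $i$. Each of them is uniformly distributed in a cube of the same side.

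Since $\partial D$ is locally a Lipschitz graph, each such point is within $\gamma r$ of $\partial D$ with probability at most $C\gamma$. So for a small $\gamma$, depending only on the data, we can choose $x',y'$ for which none of the $2^d$ points is within $\gamma r$ of $\partial D$. The staircase from $x'$ to $y'$ given by $(\mathbf D_0)$ then has depth at least $\gamma r$. Lemma \ref{l:chain} and Proposition \ref{p:low} give
\[
p_D(t,x,y)\ge c\Psi(t,x)\Psi(t,y)r^{-d}\prod_ig_t(|x'^i-y'^i|)\ge c\Psi(t,x)\Psi(t,y)p(t,x,y).
\]

Conversely, suppose that every staircase from $x$ to $y$ has a vertex outside $\overline D$. This is an open condition on $(x,y)$, so we may assume that $x^i\ne y^i$ for all $i$. A rook path from $x$ to $y$ with at most $d$ moves is then a staircase, so $\bar\sd(x,y)\ge d+1$. By Lemma \ref{l:exp}, $p_D(t,x,y)=O(t^{d+1})$. However, $\Psi(t,x)\Psi(t,y)p(t,x,y)\asymp t^d$ as $t\to0$.
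\end{proof}

\subsection{Sets satisfying (NT)}
In this subsection constants may depend on $D$.

\begin{lemma}\label{l:push}
Let $D$ be bounded and satisfy {\rm(NT)}. There is $M$ such that the following holds for small $t$. If $u,v\in D$ and $A_v$ is a translate of $A_u$ along $e_i$, then there are points $u',v'$ of depth at least $r_t$ with $u'-v'\in\R e_i$ and $|u-u'|\vee|v-v'|\le Mr_t$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact set of pairs $(u_0,v_0)\in\overline D\times\overline D$ with $u_0-v_0\in\R e_i$. For each such pair we find vectors $\xi,\xi'$ with $\xi-\xi'\in\R e_i$, such that $\xi\cdot\bn_{u_0}>0$ if $u_0\in\partial D$ and $\xi'\cdot\bn_{v_0}>0$ if $v_0\in\partial D$. This is trivial if one of the points lies in $D$. If $\bn_{u_0}\cdot e_i\ne0$, take $\xi'=\bn_{v_0}$ and add a suitable multiple of $e_i$ to obtain $\xi$. The case $\bn_{v_0}\cdot e_i\ne0$ is symmetric. If both normals are orthogonal to $e_i$, then they are not opposite by (NT), and we take $\xi=\xi'=\bn_{u_0}+\bn_{v_0}$.

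Since $\partial D$ is $C^1$, there is $c>0$ such that $\delta_D(u+h\xi)\wedge\delta_D(v+h\xi')\ge ch$ whenever $u\in D\cap B(u_0,c)$, $v\in D\cap B(v_0,c)$ and $0<h<c$. Finitely many of the sets $B(u_0,c)\times B(v_0,c)$ cover $\Sigma$. For small $t$ they therefore cover all pairs $(u,v)$ in the statement. Take $h=(1+\sqrt d)r_t/c$ and $u'=u+h\xi$. Let $v'$ be the projection of $v+h\xi'$ onto the line $u'+\R e_i$. The projection moves this point by at most $\sqrt d\,r_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rook}]
(1) The upper bound follows from Theorem \ref{t:main}(2) and Lemma \ref{l:lattice}.

For the lower bound, Lemma \ref{l:geo}(1) gives for each $A\in\Gamma_t$ a ball $B_A$ of radius $c_0r_t/2$, whose points have depth at least $c_0r_t/2$ and lie within $2r_t$ of $A$. These balls have bounded overlap. If $t$ is small and $u,v\in D$ lie within $2r_t$ of $A,A'\in\Gamma_t$ respectively, then
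\[
p_D(t/N,u,v)\ge c\Psi(t,u)\Psi(t,v)r_t^{-d}\,\K_t(A,A').
\]
This follows from Lemma \ref{l:chain} and Proposition \ref{p:low} at time $t/N$. If $\dist(A,A')\le2r_t$, use the path consisting of the centre of $B_A$ alone. If $A'$ is a translate of $A$ along an axis, use the single move given by Lemma \ref{l:push}. Now write $p_D(t)$ as the $N$-fold composition of $p_D(t/N)$. Restrict each intermediate point to $\bigcup_AB_A$, and use the bounded overlap.

(2) We may assume that $0\in D$. Then $\lambda\overline D\subset D$ for $0<\lambda<1$. So, as long as all points lie in $D$,
\[
\bar\sd(\lambda x,\lambda y)\le\sd(\lambda x,\lambda y)\le\bar\sd(\lambda'x,\lambda'y)\qquad\text{for }0<\lambda<\lambda'.
\]
Hence $\sd$ and $\bar\sd$ differ at only countably many points of each ray in $\R^{2d}$, and so they agree almost everywhere. Fix a pair with $n:=\sd(x,y)=\bar\sd(x,y)$ and $x^i\ne y^i$ for all $i$. Here $n<\infty$ because $D$ is connected. Lemma \ref{l:exp} gives $p_D(t,x,y)=O(t^n)$.

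Take a rook path in $D$ from $x$ to $y$ with $n$ moves. It uses every direction. Vary slightly the lengths of all moves except the last one in each direction, and adjust those last moves to keep the endpoint fixed. This produces at least $cr_t^{d-n}$ chains in $\Gamma_t$ from $A_x$ to $A_y$, each of weight at least $c(tr_t)^n$. Part (1), with $N\ge n$, gives $p_D(t,x,y)\ge ct^n$.
\end{proof}

\begin{rem}\label{r:discs}
In general, $p_D(t,x,y)/\Psi(t,x)$ is not comparable at points $x$ within distance $r_t$ of each other. Let $d=2$ and $D=B((0,\eps-1),1)\cup B((4,1),1)$. Fix $t\le t_0$, allow constants to depend on $t$, and let $\eps\to0$. Put $x=(0,\eps/2)$, $x'=(0,-r_t/2)$ and $y=(4,r_t/2)$.

In $(q_0\star_{r_t}q_0)(t,x,y)$, keep first durations below $\phi(\eps/8)$ and jumps that land at points $v$ with $|v^1-4|\le\sqrt\eps/2$. These points have depth at least $\eps/10$. So
\[
p_D(t,x,y)/\Psi(t,x)\ge c\sqrt\eps\,\phi(\eps).
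\]
On the other hand, every path from $x'$ to $y$ makes a jump between the discs, from some $u$ to some $v$, inside the strip $0<z^2<\eps$. In this strip, Theorem \ref{t:prod}(1) gives
\[
p_D(s,x',u)\le C\sqrt{\phi(\eps)}\,\bar p_1(s,u^1),\qquad p_D(s,v,y)\le C\sqrt{\phi(\eps)}\,\bar p_1(s,v^1-4).
\]
By the L\'evy system, $p_D(t,x',y)/\Psi(t,x')\le C\eps\phi(\eps)$. The ratio of the two quotients is thus at least $c\eps^{-1/2}$. Placing such pairs of discs far apart along the diagonal, with $\eps\to0$, gives a single unbounded smooth open set in which this ratio is unbounded.
\end{rem}

\section{Large time and Green function estimates}\label{s:large}

\begin{proof}[Proof of Theorem \ref{t:large}]
The statements about the classes were established in the proof of Theorem \ref{t:main}(2). Let $h(x)=\sqrt{\phi(\delta_D(x))}$. By Theorem \ref{t:prod}(1), \eqref{e:class} and Proposition \ref{p:low},
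\[
p_D(T,x,y)\asymp h(x)h(y)\qquad\text{on }D'\times D' .
\]
So $P^D_T$ is compact on $L^2(D')$, and the principal eigenvalue $\lambda$ has a nonnegative normalized eigenfunction $f$. We have $\lambda>0$ because $\sup_x\Pp_x(\tau_D>t)\le C|D|\phi^{-1}(t)^{-d}\to0$. From $f=e^{\lambda T}P^D_Tf$ we get $f\asymp h$, and hence $p_D(T,x,y)\asymp f(x)f(y)$. Applying $P^D_{t-T}$ in the variable $x$ gives the large time estimate.

With $T=1/2$, this estimate shows that $\int_1^\infty p_D\,dt\asymp\int_{1/2}^1p_D\,dt$ on $D\times D$. Therefore $G_D\asymp\int_0^1p_D\,dt$. The two Green function estimates now follow from Theorem \ref{t:main}(2) and Theorem \ref{t:prod}.
\end{proof}

\end{document}
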